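\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Etot}{E_{\mathrm{tot}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
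\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\numberwithin{equation}{section}

\begin{document}
\title[The orthogonal Fourier-Jacobi Dirichlet series of an even lattice]{Theta Correspondence and Functional Equation for the orthogonal Fourier-Jacobi Dirichlet Series of an arbitrary even lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Psyroukis expressed the Eisenstein series of Klingen type on $\SO(2,n+2)$ as a theta lift of a Siegel Eisenstein series. He assumed that the lattice is maximal, that it has a single one-dimensional cusp and that $4\mid n$, and he deduced a functional equation for the Fourier-Jacobi Dirichlet series of the $E_8$ lattice. We remove all three hypotheses. For every even lattice, the lift from degree $2$ is the sum of the Eisenstein series of all one-dimensional cusps, and the series of the standard cusp is recovered from lifts from degree $n+2$. We deduce an explicit functional equation for every even lattice, and show that the completed Dirichlet series has finitely many poles, all simple. For maximal lattices we also obtain a scalar functional equation with all Euler factors in closed form.
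\end{abstract}
\maketitle

\section{Introduction}

To two Siegel cusp forms of degree two, Kohnen and Skoruppa \cite{KS} attached the Dirichlet series whose coefficients are the Petersson products of their Fourier-Jacobi coefficients. They proved that a completion of this series has at most two poles and satisfies a functional equation. Analogues for Hermitian and quaternionic forms, and for higher degree, were found by Raghavan and Sengupta \cite{RS}, Gritsenko \cite{Gr}, Yamazaki \cite{Ya} and Krieg \cite{Kr}. In each case the work lies in the study of an Eisenstein series of Klingen type.

Psyroukis \cite{Ps} took up the problem for orthogonal groups. An even positive definite matrix $S$ of size $n\ge1$ determines a lattice $L$, a lattice $M$ of signature $(2,n+2)$, a modular group $\Gamma_S$ and a tube domain $\cH_S$. For cusp forms $F,G$ of weight $k$ with Fourier-Jacobi coefficients $\phi_m,\psi_m$, the series
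\[
\cD_{F,G}(s)=\sum_{m\ge1}\langle\phi_m,\psi_m\rangle m^{-s}
\]
is a Rankin-Selberg integral against an Eisenstein series $E(W,s)$ on $\cH_S$. His main result \cite[Theorem 8.2]{Ps} writes $E(W,s)$ as a theta lift of a Siegel Eisenstein series for $\Sp_2$. It assumes that $L$ is maximal, that $\Gamma_S$ has one $1$-dimensional cusp and that $4\mid n$. Together these conditions force $n\in\{4,8\}$. A functional equation is obtained there for $L=E_8$.

In this paper $S$ is arbitrary. Let $\Etot(W,s)$ be the sum of the Eisenstein series of all one-dimensional cusps. Let $\Theta$ be the Siegel theta series of $M$ of degree $2$, and let $\widetilde E$ be the Siegel Eisenstein series with the same level, multiplier and weight $-n/2$. With an invariant differential operator $\cR$ of order $4$, we have the following.

\begin{mythm}{\ref{thm:two}}
For every $S$ and $\re s>\max(n+1,\,n/2+2)$,
\[
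\Big\langle\widetilde E\Big(Z,\frac{s+1}2-\frac n4\Big),\cR\Theta(Z,W)\Big\rangle=s(s-1)(s-n)(s-n-1)\,\xi(s)\xi(s-1)\,\Etot(W,s).
\]
\end{mythm}

So in degree $2$ the conditions on $n$ and on maximality can be dropped. The condition on the cusps cannot, because $\Etot=E$ only when there is one cusp. To remove it we pass to degree $n+2$.

We sort the isotropic planes of $M$ into a finite set $\cT$ of \emph{types} (Definition \ref{def:type}). A type $t$ is a definite lattice $K_t$ of rank $n$ with a map relating its discriminant form to that of $M$. It has an Eisenstein series $E_t$, and $E=\sum_{t\in\cT_0}E_t$, where $\cT_0$ consists of the types with $K_t$ properly isometric to $L$. We define an explicit invertible matrix $\cZ(s)=(\cZ_{u,t}(s))$ of Dirichlet series, which counts the rational isometries from $K_u$ to $K_t$ by their denominators (Definition \ref{def:Z}). Each type $u$ also gives a theta lift $\cI_u(W,s)$ of the Siegel Eisenstein series of weight $0$ for the full group $\Sp_{n+2}(\Z)$; see \eqref{eq:Iu}. Our main result is then the following.

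\begin{mythm}{\ref{thm:main}}
For every $S$, every type $u$ and $\re s>n+2$,
\[
\cI_u(W,s)=\gamma(s)\sum_{t\in\cT}\cZ_{u,t}(s)E_t(W,s),\qquad
\gamma(s)=2\Big(\frac{\det S}{2^n}\Big)^{s/2}\prod_{j=0}^{n+1}(s-j)^2\xi(s-j).
\]
Consequently $\gamma(s)E(W,s)=\sum_{t\in\cT_0}\sum_{u\in\cT}(\cZ(s)^{-1})_{t,u}\,\cI_u(W,s)$.
\end{mythm}

The symplectic series here has level one whatever the level of $S$, and this leads to a functional equation for every lattice. Each type has a Fourier-Jacobi Dirichlet series $\cD_t$, and the one for the standard cusp is a positive multiple of $\cD_{F,G}$. Put $s_*=s-k+n+1$ and
\begin{equation}\label{eq:Xi}
\Xi(s)=\Big(\frac{\det S}{2^n}\Big)^{s/2}\ \prod_{j=0}^{\lfloor n/2\rfloor}\xi(2s-2j).
\end{equation}
Let $u'=u$ for even $n$. For odd $n$, let $u'$ be $u$ with the opposite orientation.

\begin{mythm}{\ref{thm:dirichlet}}
For every $S$ and every type $u$, the function
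\[
\cD_u^*(s)=(4\pi)^{-s}\Gamma(s)\,\Xi(s_*)\sum_{t\in\cT}\cZ_{u,t}(s_*)\cD_t(s)
\]
is meromorphic on $\C$ and satisfies $\cD_u^*(2k-n-1-s)=\cD_{u'}^*(s)$. Its poles are simple and lie among the integers $k-n-1,\dots,k$. The residue at $s=k$ is $c_n\langle F,G\rangle$ with a constant $c_n>0$.
\end{mythm}

For maximal $L$ we average over $u$ and evaluate the resulting Euler product at every prime (Theorem \ref{thm:maximal}). In particular, $\cD_{F,G}$ has a scalar functional equation in closed form for every maximal lattice with one cusp.

Let us place these results among earlier work. Meromorphic continuation, and a functional equation involving intertwining integrals, follow from the general theory of Langlands \cite{La}. What is new here is the explicit form of the correspondence and of the functional equation for all even lattices. The regularisation by differential operators is due to Deitmar and Krieg \cite{DK} and to Kudla and Rallis \cite{KR94}. Proposition \ref{prop:lift} is a classical form of their computation; see also \cite{GT,FP}. The restriction of a Siegel Eisenstein series to a product of groups goes back to Garrett \cite{Ga}, B\"ocherer \cite{Bo} and Piatetski-Shapiro and Rallis \cite{GPR}. Shimura \cite{Sh99,Sh04} developed it for orthogonal groups of maximal lattices, and Murase and Sugano \cite{MS} proved functional equations for the standard $L$-functions of definite maximal lattices. We combine this method with Nikulin's gluing \cite{Ni}, allowing gluings along all the relevant isotropic subgroups. The pullbacks then form an invertible linear system for the $E_t$, and no intertwining integral has to be computed at a bad prime.

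Two other recent papers treat related series. Kiefer \cite{Ki} studies Eisenstein series at zero-dimensional cusps. M\"uller and Scheithauer \cite{MuS} study those induced from elliptic cusp forms at one-dimensional cusps of unimodular lattices, where Kneser neighbours also appear.

Sections \ref{sec:prelim}--\ref{sec:integral} introduce the types and give the integral representation. The pullback formula is proved in Section \ref{sec:glue}. Sections \ref{sec:theta} and \ref{sec:diff} prepare the theta kernels, and Section \ref{sec:corr} contains the two correspondences. We derive the functional equation in Section \ref{sec:fe} and treat maximal lattices in Section \ref{sec:max}.

\begin{notation}
We write $e(x)=e^{2\pi ix}$, $R[x]=x^tRx$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\xi(s)=\Gamma_\R(s)\zeta(s)$. We also put $p_g(s)=\prod_{j=0}^{g-1}(s-j)$. The dual of a lattice $K$ is $K^*$. If a group acts on a space with kernel of finite order $c$, an integral over the quotient means $1/c$ times the integral over a fundamental domain. With this convention unfolding introduces no constants.
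\end{notation}

\section{Preliminaries}\label{sec:prelim}

Let $S$ be an even positive definite matrix of size $n\geq 1$, let $L$ be $\Z^n$ with the form $S$, and let $D=\det S$. As in \cite{Ps}, put
\[
S_0=\begin{pmatrix}&&1\\&-S&\\1&&\end{pmatrix},\qquad S_1=\begin{pmatrix}&&1\\&S_0&\\1&&\end{pmatrix}.
\]
Let $M=\Z^{n+4}$, with standard basis $e_1,\dots,e_{n+4}$ and form $(x,y)=x^tS_1y$, and let $V=M\otimes\Q$. The discriminant group $A=M^*/M$ has order $D$ and carries the quadratic form $Q(x)=(x,x)/2\bmod\Z$. Let $G_\R^0$ be the identity component of $\SO(V_\R)$ and let $\Gamma_S=G_\R^0\cap\GL_{n+4}(\Z)$. We denote by $\Gamma$ the normal subgroup of $\Gamma_S$ that acts trivially on $A$.

The domain $\cH_S$ consists of the $W=(\omega,z,\tau)\in\C\times\C^n\times\C$ with
\[
\im\tau>0,\qquad \Delta(W):=\im\omega\,\im\tau-\tfrac12S[\im z]>0 .
\]
Put $\widehat W=(-\frac12S_0[W],W,1)$. The action of $G_\R^0$ and the factor of automorphy are given by $g\widehat W=j(g,W)\widehat{gW}$. We write $S_k(\Gamma)$ for the space of cusp forms of weight $k>0$; it contains $S_k(\Gamma_S)$. For $F,G\in S_k(\Gamma)$ the function $F\overline G\Delta^k$ is rapidly decreasing, and we set
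\[
\langle F,G\rangle=\int_{\Gamma\backslash\cH_S}F\overline G\,\Delta^{k-n-2}\dd W ,
\]
where $\mathrm dW$ is Lebesgue measure.

\begin{defn}
Let $\Lambda$ be a lattice with a majorant $R$. The \emph{height} of a rational subspace $I$ is the covolume of $I\cap\Lambda$ with respect to $R$. Thus $h(I)=(\det R[x])^{1/2}$, where the columns of $x$ are a basis of $I\cap\Lambda$.
\end{defn}

The vectors $\re\widehat W$ and $\im\widehat W$ are orthogonal and have norm $2\Delta(W)$. Let $x_+$ be the projection of $x$ to the plane they span. Then $R_W[x]=2(x_+,x_+)-(x,x)$ is a majorant for $M$, and we write $h_W$ for its height. Clearly $h_{\gamma W}(\gamma J)=h_W(J)$ for $\gamma\in\Gamma_S$.

Let $J_0$ be the isotropic plane spanned by $e_1,e_2$. Since $(e_1,\widehat W)=1$ and $(e_2,\widehat W)=\tau$, we find
\begin{equation}\label{eq:hJ0}
h_W(J_0)=\im\tau/\Delta(W).
\end{equation}
Hence the Eisenstein series of \cite{Ps}, and its sum over all cusps, are
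\[
E(W,s)=\sum_{J\in\Gamma_SJ_0}h_W(J)^{-s},\qquad \Etot(W,s)=\sum_Jh_W(J)^{-s}.
\]
In the second sum $J$ runs over all totally isotropic planes of $V$. These planes form finitely many $\Gamma$-orbits. Both series converge absolutely for $\re s>n+1$ and have moderate growth in $W$.

\section{Types of One-Dimensional Cusps}\label{sec:types}

\begin{defn}\label{def:type}
A \emph{type} $t$ consists of
\begin{itemize}
\item an oriented even positive definite lattice $K_t$ of rank $n$;
\item a subgroup $H_t\subset A$ on which $Q$ vanishes;
\item a surjective homomorphism $\pi_t:H_t^\perp\to K_t^*/K_t$ with kernel $H_t$, which carries $-Q$ to the discriminant form of $K_t$.
\end{itemize}
Isomorphisms are orientation-preserving isometries compatible with $\pi$, and we identify isomorphic types. We write $\Aut(t)$ for the automorphism group of $t$, and $\bar t$ for $t$ with the opposite orientation.
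\end{defn}

There are finitely many types, because
\begin{equation}\label{eq:det}
\det K_t=D/|H_t|^2.
\end{equation}

For an isotropic plane $J\subset V$ put
\[
K_J=(M\cap J^\perp)/(M\cap J),\qquad H_J=(M^*\cap J)/(M\cap J)\subset A,
\]
and give $K_J$ the form $-(\,,)$. Choose a basis $j_1,j_2$ of $J$ and vectors $f_1,f_2$ with $(j_a,f_b)=\delta_{ab}$. We call a basis $b_1,\dots,b_n$ of $J^\perp/J$ positive if $\det(j_1,j_2,b_1,\dots,b_n,f_2,f_1)>0$. This does not depend on the choices. The pair $(H_J,K_J)$ is a standard invariant of a boundary component; see \cite{Sc}.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(a)] The group $H_J^\perp$ is the image of $M^*\cap J^\perp$ in $A$, and $K_J^*=(M^*\cap J^\perp)/(M^*\cap J)$. The resulting map $\pi_J:H_J^\perp\to K_J^*/K_J$ defines a type $t(J)$, which depends only on the $\Gamma$-orbit of $J$.
\item[(b)] The orbit $\Gamma_SJ_0$ consists of the planes $J$ with $K_J$ properly isometric to $L$. The orbit $\Gamma J_0$ consists of the planes of type $t_0:=t(J_0)$.
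\item[(c)] The set $\cT$ of all types of the form $t(J)$ is stable under $t\mapsto\bar t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sublattice $M^*\cap J$ is primitive in $M^*$, so each integral linear form on it is the pairing with a vector of $M$. The vectors of $M^*$ that pair integrally with $M^*\cap J$ therefore form the group $M+(M^*\cap J^\perp)$. This gives $H_J^\perp$. Likewise each integral linear form on $M\cap J^\perp$ comes from $M^*$, which gives $K_J^*$. Both $H_J^\perp/H_J$ and $K_J^*/K_J$ are now the quotient of $M^*\cap J^\perp$ by $(M\cap J^\perp)+(M^*\cap J)$. The invariance under $\Gamma$ is clear.

(b) Suppose that $K_J$ is properly isometric to $L$. Then $H_J=0$ by \eqref{eq:det}. So a basis $j_1,j_2$ of $M\cap J$ has dual vectors $f_1,f_2$ in $M$. As $M$ is even, we can change the $f_a$ by elements of $M\cap J$ so that they span an isotropic plane. Then $M$ is the orthogonal sum of two hyperbolic planes and a copy of $K_J$ with negated form.

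The given isometry therefore extends to an isometry $\gamma$ of $M$ of determinant $1$ with $\gamma e_a=j_a$. After changing the signs of $j_1$ and $f_1$ if necessary, $\gamma$ lies in $G_\R^0$. If the given isometry is an isomorphism $t_0\to t(J)$, then $\gamma$ acts trivially on $A$. The reverse inclusions are clear.

(c) The reflection in $e_1+e_{n+4}$ preserves $M$, acts trivially on $A$ and has determinant $-1$.
\end{proof}

For $t\in\cT$ we define
\[
E_t(W,s)=\sum_{t(J)=t}h_W(J)^{-s}.
\]
Let $\cT_0$ be the set of $t\in\cT$ with $K_t$ properly isometric to $L$. By the lemma,
\begin{equation}\label{eq:Esum}
E=\sum_{t\in\cT_0}E_t,\qquad \Etot=\sum_{t\in\cT}E_t .
\end{equation}

\section{Dirichlet Series and Integral Representation}\label{sec:integral}

Let $F,G\in S_k(\Gamma)$ and let $J$ be an isotropic plane. Choose $\sigma\in G_\R^0$ such that $\sigma e_1,\sigma e_2$ is a basis of $M\cap J$. The translation $\omega\mapsto\omega+b$ is given by
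\[
T_b(x)=x+b\big((x,e_1)e_2-(x,e_2)e_1\big).
\]
Every integral linear form on $M\cap J$ comes from $M^*$, so $\sigma T_b\sigma^{-1}$ lies in $\Gamma$ exactly when $b\in\Z$. We therefore have expansions
\[
F|_k\sigma=\sum_{m\ge1}\phi_{J,m}(\tau,z)e(m\omega),\qquad G|_k\sigma=\sum_{m\ge1}\psi_{J,m}(\tau,z)e(m\omega).
\]
Let $\Gamma^J$ be the stabiliser of $J_0$ in $\sigma^{-1}\Gamma\sigma$, taken modulo $T_\Z$. It acts on $\HH\times\C^n$. With $v=\im\tau$ and Lebesgue measures, put
\[
\langle\phi_{J,m},\psi_{J,m}\rangle=\int_{\Gamma^J\backslash\HH\times\C^n}\phi_{J,m}\overline{\psi_{J,m}}\,v^{k-n-2}e^{-2\pi mS[\im z]/v}\dd\tau\dd z .
\]

\begin{defn}
The Fourier-Jacobi Dirichlet series of a type $t\in\cT$ is
\[
\cD_t(s)=\sum_{\substack{J\bmod\Gamma\\ t(J)=t}}\ \sum_{m\ge1}\langle\phi_{J,m},\psi_{J,m}\rangle m^{-s}.
\]
\end{defn}

For $t_0$ there is a single orbit, and we take $\sigma=1$. The group $\Gamma^{J_0}$ contains the integral Jacobi group $\SL_2(\Z)\ltimes(L\times L)$ with index $|\Aut(t_0)|$. The products in $\cD_{F,G}$ are taken over this Jacobi group, so
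\begin{equation}\label{eq:Dt0}
\cD_{F,G}(s)=|\Aut(t_0)|\,\cD_{t_0}(s).
\end{equation}
The next statement is the unfolding of \cite[Proposition 4.4]{Ps}, carried out at each cusp.

\begin{proposition}\label{prop:integral}
The series $\cD_t(s)$ converges absolutely for $\re s>k$. In this region, with $s_*=s-k+n+1$,
\[
\langle FE_t(\cdot,s_*),G\rangle=(4\pi)^{-s}\Gamma(s)\cD_t(s).
\]
\end{proposition}

\begin{proof}
The integral converges absolutely, since $\re s_*>n+1$ and $F\overline G\Delta^k$ is rapidly decreasing. Unfold the sum over the orbit of $J$ and substitute $W\mapsto\sigma W$. By \eqref{eq:hJ0},
\[
h_{\sigma W}(J)^{-1}=\eta:=\im\omega-S[\im z]/(2v),\qquad \Delta(W)=v\eta .
\]
Integration over $\re\omega$ modulo $1$ leaves
\[
\sum_{m\ge1}\langle\phi_{J,m},\psi_{J,m}\rangle\int_0^\infty e^{-4\pi m\eta}\eta^{s_*+k-n-2}\dd\eta
=(4\pi)^{-s}\Gamma(s)\sum_{m\ge1}\langle\phi_{J,m},\psi_{J,m}\rangle m^{-s}.
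\]
For $F=G$ and real $s$ all terms are non-negative, which justifies the interchanges and proves convergence. The general case follows by the Cauchy-Schwarz inequality.
\end{proof}

\section{Gluing and the Eisenstein Series}\label{sec:glue}

Let $\Lambda$ be an even unimodular lattice of signature $(N,N)$ with a majorant, and orient the corresponding positive and negative subspaces. A maximal isotropic subspace $I$ is the graph of an anti-isometry between them. We let $\varepsilon(I)=\pm1$ be the determinant of this map. The real maximal isotropic subspaces form a copy of $\OO(N)$, and $\varepsilon$ labels its two components. The Siegel Eisenstein series of $\SO(N,N)$ are
\[
\cE^\pm(\Lambda,s)=\sum_{\varepsilon(I)=\pm1}h(I)^{-s},
\]
where $I$ runs over rational maximal isotropic subspaces. They converge absolutely for $\re s>N-1$ and continue meromorphically to $\C$ \cite{La,KR90}. For $N=1$ each consists of a single term.

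Now let $u$ be any type, not necessarily in $\cT$. In the orthogonal sum $V\oplus(K_u\otimes\Q)$ put
\[
\Lambda_u=\{(x,y)\in M^*\oplus K_u^*\mid x+M\in H_u^\perp,\ \pi_u(x+M)=y+K_u\}.
\]
This lattice is even and has signature $(n+2,n+2)$. It contains $M\oplus K_u$ with index $|H_u^\perp|=D/|H_u|$, so it is unimodular by \eqref{eq:det}. For $W\in\cH_S$ we give it the majorant that is the sum of $R_W$ and the form of $K_u$. We write $\cE^\pm_u(W,s)$ for its two series; the orientations will be fixed in the proof below.

\begin{defn}\label{def:Z}
Let $u,t$ be types and let $\phi:K_u\otimes\Q\to K_t\otimes\Q$ be an isometry. Let $K_\phi$ be the lattice of those $y\in K_u^*\cap\phi^{-1}(K_t^*)$ for which there is an $a\in H_u^\perp\cap H_t^\perp$ with
\[
\pi_u(a)=y+K_u,\qquad \pi_t(a)=\phi(y)+K_t .
\]
Put
\[
d(\phi)=[H_u:H_u\cap H_t]\,[K_u^*:K_\phi],\qquad \cZ_{u,t}(s)=\sum_\phi d(\phi)^{-s},
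\]
where the sum is over the orientation-preserving $\phi$.
\end{defn}

For $D=1$ we have $d(\phi)=[K_u:K_u\cap\phi^{-1}K_t]$, so that $\cZ_{u,t}$ is a generating series of Kneser neighbours.

\begin{proposition}\label{prop:pullback}
For every type $u$ and $\re s>n+1$,
\[
\cE_u^+(W,s)=\Big(\frac D{2^n}\Big)^{s/2}\sum_{t\in\cT}\cZ_{u,t}(s)E_t(W,s),\qquad \cE_u^-(W,s)=\cE^+_{\bar u}(W,s).
\]
\end{proposition}

\begin{proof}
Let $I\subset V\oplus(K_u\otimes\Q)$ be maximal isotropic and let $J=I\cap V$. Then $J$ is the kernel of the projection $I\to K_u\otimes\Q$, so $\dim J\ge2$. It is isotropic in $V$, so $\dim J\le2$. Hence $J$ is a plane, the projection is onto, and
\[
I=\{(x,y)\mid x\in J^\perp,\ x+J=\phi(y)\}
\]
for a unique isometry $\phi:K_u\otimes\Q\to K_J\otimes\Q$. Conversely, each pair $(J,\phi)$ gives a maximal isotropic subspace.

The same description holds over $\R$. There $\det\phi$ is a continuous function of $I$ that takes both values $\pm1$, so it also labels the two components. We choose the orientations so that $\varepsilon(I)=\det\phi$. The second assertion follows.

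Let $t=t(J)$. The covolume $h(I)$ is the covolume of $\Lambda_u\cap J$ times the covolume of the image of $\Lambda_u\cap I$ in $I_\R/J_\R$, taken with the quotient metric. The lattice $\Lambda_u\cap J$ consists of the $x\in M^*\cap J$ with $x+M\in H_u$. So the first factor is $h_W(J)/|H_u\cap H_t|$.

For the second factor, note that $x\mapsto x_+$ maps $J_\R$ bijectively onto the positive plane. Hence for $x\in J^\perp$ the minimum of $R_W$ on $x+J_\R$ is $-(x,x)$. If we identify $I/J$ with $K_u\otimes\Q$ by projection, the quotient metric is therefore twice the form of $K_u$.

We claim that the image of $\Lambda_u\cap I$ is $K_\phi$. If $(x,y)\in\Lambda_u\cap I$, then $a=x+M$ shows that $y\in K_\phi$. Conversely, take $y\in K_\phi$ with a corresponding $a$. By Lemma \ref{lem:types}(a), $a$ has a representative $x\in M^*\cap J^\perp$, and $x+J\equiv\phi(y)$ modulo $K_J$. After changing $x$ by an element of $M\cap J^\perp$ we have $x+J=\phi(y)$. Then $(x,y)\in\Lambda_u\cap I$, as claimed.

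By \eqref{eq:det} the lattice $K_u^*$ has covolume $|H_u|D^{-1/2}$. The second factor is therefore
\begin{equation}\label{eq:quot}
2^{n/2}D^{-1/2}|H_u|\,[K_u^*:K_\phi]=(2^n/D)^{1/2}\,|H_u\cap H_t|\,d(\phi).
\end{equation}
Thus $h(I)=(2^n/D)^{1/2}d(\phi)h_W(J)$. We sum first over $\phi$ and then over $J$. The rearrangement is allowed because $\cE_u^+$ converges absolutely.
\end{proof}

\begin{lemma}\label{lem:invertible}
For every type $u$ and every $t\in\cT$, the series $\cZ_{u,t}(s)$ converges for $\re s>n-1$ and continues meromorphically to $\C$. The matrix $\cZ(s)=(\cZ_{u,t}(s))_{u,t\in\cT}$ is invertible over the field of meromorphic functions.
\end{lemma}

\begin{proof}
Let $J$ have type $t$. The lattice $\Lambda'=(\Lambda_u\cap J^\perp)/(\Lambda_u\cap J)$, with $J^\perp$ now taken in the larger space, is even unimodular of signature $(n,n)$. The forms of $K_t$ and $K_u$ give it a majorant. Its maximal isotropic subspaces are the graphs of the isometries $\phi$, and their heights are given by \eqref{eq:quot}. So $\cZ_{u,t}(s)$ is $\cE^+(\Lambda',s)$ times the $s$th power of a positive constant. This proves the first assertion.

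If $\phi$ is an isomorphism of types, then $d(\phi)=1$. Conversely, suppose that $\phi$ preserves orientation and $d(\phi)=1$. Then $H_u\subset H_t$, and $\pi_u$ maps the subgroup $H_t^\perp\subset H_u^\perp$ onto $K_u^*/K_u$. This subgroup contains $\ker\pi_u$, so $H_t^\perp=H_u^\perp$ and $H_t=H_u$. Now $\det K_t=\det K_u$, so the inclusion $\phi(K_u^*)\subset K_t^*$ is an equality. Finally $K_\phi=K_u^*$ gives $\phi\circ\pi_u=\pi_t$. Hence $\phi$ is an isomorphism of types.

It follows that $\cZ(s)$ tends to the diagonal matrix with entries $|\Aut(t)|$ as $\re s\to\infty$. In particular $\det\cZ(s)$ does not vanish identically.
\end{proof}

\section{Theta Series and their Transformation Law}\label{sec:theta}

We shall need theta series both for $M$ and for $\Lambda_u$. So let $\Lambda$ be any even lattice of signature $(m_+,m_-)$ and level $q$, with a majorant $R$. Put $m=m_++m_-$ and $\kappa=(m_+-m_-)/2$, and fix a degree $g$ with $2\le g\le\min(m_+,m_-)$. For $x\in\Lambda_\R^g$, let $(x,x)$ be the Gram matrix of its columns.

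The metaplectic cover of $\Sp_g(\R)$ acts on Schwartz functions on $\Lambda_\R^g$ by the Weil representation $\varrho$. For symmetric $b$ and $a\in\GL_g^+(\R)$, the usual elements $\mathbf n(b)$ and $\mathbf m(a)$ of the Siegel parabolic act by
\begin{equation}\label{eq:weil}
\varrho(\mathbf n(b))\varphi(x)=e\big(\tfrac12\tr((x,x)b)\big)\varphi(x),\qquad
\varrho(\mathbf m(a))\varphi(x)=(\det a)^{m/2}\varphi(xa).
\end{equation}
The Gaussian $\varphi_0(x)=e^{-\pi\tr R[x]}$ has weight $\kappa$ under the cover of $\mathrm U(g)$. We call $\varphi$ \emph{admissible} if it is a polynomial times $\varphi_0$ and has the same weight. For such $\varphi$, the value $\varphi(xa)$ depends only on $x$ and $aa^t$. For $Z=X+iY\in\HH_g$ put
\[
\Theta(Z;\varphi)=(\det Y)^{m_-/2}\sum_{x\in\Lambda^g}e\big(\tfrac12\tr((x,x)X)\big)\varphi(xY^{1/2}).
\]
Let $j(\gamma,Z)$ be the usual factor of automorphy on $\HH_g$. We recall the theta transformation formula of Siegel and Weil; see \cite{We,LV,An}.

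\begin{proposition}\label{prop:transf}
Let $\varphi$ be admissible.
\begin{enumerate}
\item[(a)] For $\gamma\in\Gamma_0^{(g)}(q)$ we have $\Theta(\gamma Z;\varphi)=j_\Lambda(\gamma,Z)\Theta(Z;\varphi)$. Here $j_\Lambda$ is a root of unity times a branch of $j(\gamma,Z)^\kappa$, and is independent of $R$ and $\varphi$. If $\Lambda$ is unimodular and $\kappa=0$, then $j_\Lambda=1$.
\item[(b)] For $\gamma\in\Sp_g(\Z)$, the function $j(\gamma,Z)^{-\kappa}\Theta(\gamma Z;\varphi)$ is a linear combination of the series obtained on replacing $\Lambda^g$ by its cosets in $(\Lambda^*)^g$.
\end{enumerate}
\end{proposition}

Let $P_g$ be the Siegel parabolic subgroup of $\Sp_g(\Z)$. The series $\Theta(Z;\varphi_0)$ is non-zero and invariant under $P_g$, so $j_\Lambda=1$ on $P_g$. We can therefore define
\[
\widetilde E(Z,w)=\sum_{\gamma\in P_g\backslash\Gamma_0^{(g)}(q)}j_\Lambda(\gamma,Z)^{-1}\det(\im\gamma Z)^{w-\kappa/2}.
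\]
This series converges absolutely for $\re w>(g+1)/2$, and its series of absolute values has moderate growth. For two functions with automorphy factor $j_\Lambda$ we put
\[
\langle f_1,f_2\rangle=\int_{\Gamma_0^{(g)}(q)\backslash\HH_g}f_1\overline{f_2}\,(\det Y)^{\kappa-g-1}\dd X\dd Y .
\]

\section{Differential Operators}\label{sec:diff}

The terms of $\Theta(Z;\varphi_0)$ of rank less than $g$ must be removed before we integrate. In \cite{Ps} this is done after raising the weight to $0$, which is the source of the condition $4\mid n$. We stay in weight $\kappa$ and use a central element of the enveloping algebra, following the idea of \cite{KR94}.

Let $\mathfrak g$ be the complexified Lie algebra of $\Sp_g(\R)$. We use the Borel subalgebra given by the $\mathbf n(b)$ and the upper triangular $\mathbf m(a)$, so that $\rho=(g,g-1,\dots,1)$. Put $c=m/2-g$. Let $\mathfrak z$ be the central element of $U(\mathfrak g)$ with Harish-Chandra polynomial
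\[
\prod_{i=1}^g(\lambda_i^2-c^2).
\]
If $\mathfrak l\oplus\mathfrak n$ is a standard parabolic subalgebra, then $\mathfrak z\equiv\mathfrak z_{\mathfrak l}$ modulo $\mathfrak nU(\mathfrak g)$. Here $\mathfrak z_{\mathfrak l}$ is the central element of $U(\mathfrak l)$ whose Harish-Chandra polynomial is that of $\mathfrak z$, evaluated at $\lambda-\rho_{\mathfrak n}$.

On functions of weight $\kappa$, the element $\mathfrak z$ acts as an invariant differential operator $\cR$ of order $2g$. The function $\varrho(\mathfrak z)\varphi_0$ is admissible, and
\[
\cR\Theta(Z;\varphi_0)=\Theta(Z;\varrho(\mathfrak z)\varphi_0).
\]

When $m_+=m_-=g$ we need a second kernel, which distinguishes the two families of isotropic subspaces. Let $x_\pm$ be the $g\times g$ coordinate matrices of $x$ in oriented orthonormal bases of the positive and negative subspaces. Put
\[
\varphi_1(x)=(4\pi)^g\det(x_+)\det(x_-)\,\varphi_0(x).
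\]
The determinant is pluriharmonic, so the functions $\det(x_\pm)e^{-\pi\tr(x_\pm^tx_\pm)}$ have weights $\pm(g/2+1)$ \cite{KV}. Hence $\varphi_1$ has weight $0$ and is admissible.

\begin{lemma}\label{lem:vanish}
The functions $\varrho(\mathfrak z)\varphi_0$ and $\varphi_1$ vanish at every $x$ of rank less than $g$. Their theta series are rapidly decreasing at all cusps, locally uniformly in $R$.
\end{lemma}

\begin{proof}
The vanishing of $\varphi_1$ is clear. For the other function, let $\mathrm{res}$ be the restriction of Schwartz functions to the $x$ whose first column is zero. Take the standard parabolic with $\mathfrak l=\mathfrak{gl}_1\oplus\mathfrak{sp}_{g-1}$, so that $\rho_{\mathfrak n}=(g,0,\dots,0)$. By \eqref{eq:weil}, the map $\mathrm{res}$ kills $\varrho(\mathfrak n)\varphi$ for every $\varphi$, and the generator of $\mathfrak{gl}_1$ acts on $\mathrm{res}\,\varphi$ by $m/2$. Moreover $\mathrm{res}$ intertwines the actions of $\mathfrak{sp}_{g-1}$.

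Therefore $\mathrm{res}(\varrho(\mathfrak z)\varphi)$ is obtained from $\mathrm{res}\,\varphi$ by applying a central element of $U(\mathfrak{sp}_{g-1})$. Its polynomial is that of $\mathfrak z$ at $\lambda_1=m/2-g=c$, which is zero. So $\varrho(\mathfrak z)\varphi$ vanishes whenever the first column of $x$ does. The operator $\varrho(\mathfrak z)$ commutes with $\mathbf m(\SL_g(\R))$, and this group moves any singular $x$ to one with first column zero. The vanishing follows.

Now let $Z$ lie in a Siegel set, so that $Y$ is reduced and bounded below. Every $x\in(\Lambda^*)^g$ that contributes has non-zero columns $x_1,\dots,x_g$. Hence
\[
\tr(R[x]Y)\gg\sum_iy_{ii}R[x_i]\gg\tr Y+\tr R[x].
\]
So each of the series in Proposition \ref{prop:transf}(b) is $O(e^{-\delta\tr Y})$ for some $\delta>0$.
\end{proof}

Let $\mathrm d^*Y=(\det Y)^{-(g+1)/2}\mathrm dY$. For $x$ of rank $g$ with $(x,x)=0$, and for $\re s>g-1$, put
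\[
\ell_{x,s}(\varphi)=\int_{Y>0}\varphi(xY^{1/2})(\det Y)^{s/2}\dd^*Y .
\]

\begin{lemma}\label{lem:mellin}
We have $\ell_{x,s}(\varphi_0)=(\det R[x])^{-s/2}\prod_{j=0}^{g-1}\Gamma_\R(s-j)$. If $I$ is the span of $x$, then
\[
\ell_{x,s}(\varrho(\mathfrak z)\varphi_0)=p_g(s)p_g(s-2c)\,\ell_{x,s}(\varphi_0),\qquad
\ell_{x,s}(\varphi_1)=\varepsilon(I)p_g(s)\,\ell_{x,s}(\varphi_0).
\]
\end{lemma}

\begin{proof}
The first formula is Siegel's gamma integral. For the second, use a suitable Haar measure to extend $\ell_{x,s}$ to all Schwartz functions as
\[
\varphi\longmapsto\int_{\GL_g^+(\R)}\varphi(xa)(\det a)^s\dd a .
\]
Since $(xa,xa)=0$, this functional is invariant under $\mathbf n(b)$. Under $\mathbf m(a)$ it transforms by $(\det a)^{m/2-s}$. So $\mathfrak z$ acts on it by the value of its polynomial at
\[
\lambda=(m/2-s,\dots,m/2-s)-\rho,\qquad\text{that is,}\qquad \lambda_{j+1}=c-(s-j).
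\]
This value is $\prod_{j=0}^{g-1}(s-j)(s-j-2c)$.

For the third formula, $x_+^tx_+=x_-^tx_-=\frac12R[x]$ gives $\det(x_+)\det(x_-)=\varepsilon(I)2^{-g}\det R[x]$. Thus
\[
\ell_{x,s}(\varphi_1)=\varepsilon(I)(2\pi)^g\det R[x]\cdot\ell_{x,s+2}(\varphi_0),
\]
and it remains to use $2\pi\Gamma_\R(s+2)=s\Gamma_\R(s)$.
\end{proof}

\section{Theta Correspondence}\label{sec:corr}

\begin{proposition}\label{prop:lift}
Let $w=(s+g+1)/2-m/4$ and let $\re s$ be sufficiently large. Then
\[
\langle\widetilde E(\cdot,w),\cR\Theta(\cdot\,;\varphi_0)\rangle=p_g(s)p_g(s-m+2g)\prod_{j=0}^{g-1}\xi(s-j)\sum_Ih(I)^{-s},
\]
where $I$ runs over the rational totally isotropic subspaces of dimension $g$. If $m_+=m_-=g$, then also
\[
\langle\widetilde E(\cdot,w),\Theta(\cdot\,;\varphi_1)\rangle=p_g(s)\prod_{j=0}^{g-1}\xi(s-j)\sum_I\varepsilon(I)h(I)^{-s}.
\]
The left sides are holomorphic for $\re s>m/2$.
\end{proposition}

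\begin{proof}
Let $\varphi$ be $\varrho(\mathfrak z)\varphi_0$ or $\varphi_1$. The inequality $\re s>m/2$ is equivalent to $\re w>(g+1)/2$. In this range Lemma \ref{lem:vanish} shows that the integral converges, even when $\widetilde E$ is replaced by its series of absolute values. So it is holomorphic in $s$, and we may unfold it to
\[
\int_{P_g\backslash\HH_g}(\det Y)^{w+\kappa/2-g-1}\,\overline{\Theta(Z;\varphi)}\dd X\dd Y .
\]
The matrix $\frac12(x,x)$ is half-integral, so integration over $X$ modulo $1$ keeps exactly the $x$ with $(x,x)=0$. By Lemma \ref{lem:vanish} only those of rank $g$ contribute, and $\GL_g(\Z)$ acts freely on them. The power of $\det Y$ that accompanies $\mathrm d^*Y$ is
\[
w+\frac\kappa2+\frac{m_-}2-\frac{g+1}2=\frac s2 .
\]
Unfolding once more, we obtain $\sum_x\overline{\ell_{x,\bar s}(\varphi)}$, where $x$ runs over the isotropic elements of $\Lambda^g$ of rank $g$, modulo $\GL_g(\Z)$.

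This second step is justified for $\re s>m$. Indeed, $|\varphi(x)|\ll e^{-\frac\pi2\tr R[x]}$, and Koecher's series $\sum_x(\det R[x])^{-s/2}$ over all classes of rank $g$ converges absolutely there.

The classes of $x$ that span a given $I$ correspond to the sublattices of finite index in $I\cap\Lambda$. Hence the sum of $(\det R[x])^{-s/2}$ over them is $h(I)^{-s}\prod_{j=0}^{g-1}\zeta(s-j)$. Lemma \ref{lem:mellin} now gives both formulas.
\end{proof}

We first take $\Lambda=M$, $R=R_W$ and $g=2$. Then $\kappa=-n/2$, and $\Theta(Z,W):=\Theta(Z;\varphi_0)$ is the theta series of \cite{Ps}.

\begin{theorem}\label{thm:two}
For every $S$ and $\re s>\max(n+1,\,n/2+2)$,
\[
\Big\langle\widetilde E\Big(Z,\frac{s+1}2-\frac n4\Big),\cR\Theta(Z,W)\Big\rangle=s(s-1)(s-n)(s-n-1)\,\xi(s)\xi(s-1)\,\Etot(W,s).
\]
The series $\Etot$ can be replaced by $E$ if and only if $\Gamma_S$ has a single one-dimensional cusp.
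\end{theorem}

\begin{proof}
For large $\re s$ this is Proposition \ref{prop:lift} with $m=n+4$, and both sides are holomorphic in the stated region. For real $s$, the difference $\Etot-E$ is a sum of positive terms indexed by the planes outside $\Gamma_SJ_0$.
\end{proof}

Next we take $\Lambda=\Lambda_u$ and $g=N:=n+2$. Now $q=1$ and $\kappa=0$, and the symplectic series is
\[
\widetilde E_N(Z,w)=\sum_{\gamma\in P_N\backslash\Sp_N(\Z)}\det(\im\gamma Z)^w .
\]
Write $\Theta_u(Z,W)$ and $\Theta_u'(Z,W)$ for the theta series of $\varphi_0$ and $\varphi_1$. Splitting $\Lambda_u$ into cosets of $M\oplus K_u$ shows that $\Theta_u$ is the vector-valued Siegel theta series of $M$ of degree $N$, paired by means of $\pi_u$ with the holomorphic theta series of $K_u$. We define
\begin{equation}\label{eq:Iu}
\cI_u(W,s)=\Big\langle\widetilde E_N\Big(Z,\frac{s+1}2\Big),\cR\Theta_u(Z,W)\Big\rangle+p_N(s)\Big\langle\widetilde E_N\Big(Z,\frac{s+1}2\Big),\Theta_u'(Z,W)\Big\rangle .
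\end{equation}

\begin{theorem}\label{thm:main}
For every $S$, every type $u$ and $\re s>n+2$,
\[
\cI_u(W,s)=\gamma(s)\sum_{t\in\cT}\cZ_{u,t}(s)E_t(W,s),\qquad
\gamma(s)=2\Big(\frac D{2^n}\Big)^{s/2}\prod_{j=0}^{n+1}(s-j)^2\xi(s-j).
\]
Consequently, as meromorphic functions of $s$,
\[
E(W,s)=\gamma(s)^{-1}\sum_{t\in\cT_0}\sum_{u\in\cT}(\cZ(s)^{-1})_{t,u}\,\cI_u(W,s).
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:lift} with $m=2N$ gives
\begin{align}
\Big\langle\widetilde E_N\Big(\cdot,\frac{s+1}2\Big),\cR\Theta_u\Big\rangle&=p_N(s)^2\prod_{j=0}^{N-1}\xi(s-j)\cdot(\cE_u^++\cE_u^-)(W,s),\label{eq:even}\\
\Big\langle\widetilde E_N\Big(\cdot,\frac{s+1}2\Big),\Theta_u'\Big\rangle&=p_N(s)\prod_{j=0}^{N-1}\xi(s-j)\cdot(\cE_u^+-\cE_u^-)(W,s).\label{eq:odd}
\end{align}
All terms are holomorphic for $\re s>N$, so the identities hold there. Add $p_N(s)$ times the second to the first and apply Proposition \ref{prop:pullback}. This proves the first formula. The second follows from Lemma \ref{lem:invertible} and \eqref{eq:Esum}.
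\end{proof}

\section{The Functional Equation}\label{sec:fe}

We use the following known facts about Eisenstein series of level one, for $N\ge3$.

\begin{enumerate}
\item[(E1)] (Kalinin \cite{Ka}; see also Mizumoto \cite{Mi}.) The function
\[
\xi(2w)\prod_{j=1}^{\lfloor N/2\rfloor}\xi(4w-2j)\cdot\widetilde E_N(Z,w)
\]
is meromorphic on $\C$ and invariant under $w\mapsto(N+1)/2-w$.
\item[(E2)] (Kudla and Rallis \cite[Theorem 1.0.1]{KR90}; see also \cite[Section 3.2]{GT}.) In the half-plane $\re s>(N-1)/2$, the poles of $\cE^\pm(\Lambda,s)$ are simple and lie at integers $s\le N-1$.
\item[(E3)] (Langlands \cite{La}; see also \cite{MW}.) The series $\cE^\pm(\Lambda,s)$ are holomorphic on the line $\re s=(N-1)/2$. Their residue at $s=N-1$ is a positive constant that depends only on $N$. Away from their poles, the continuations of $\cE^\pm$ and $\widetilde E_N$ have moderate growth, locally uniformly in the parameter.
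\end{enumerate}

The variable of \cite{KR90} is our $s-(N-1)/2$. In their language $\cE^\pm$ is attached to a standard section for $\OO(N,N)$. This section is spherical at all primes, and at infinity it is the characteristic function of one family.

With $\Xi$ as in \eqref{eq:Xi}, define
\[
E_u^*(W,s)=\Xi(s)\sum_{t\in\cT}\cZ_{u,t}(s)E_t(W,s).
\]
Recall that $u'=u$ for even $n$ and $u'=\bar u$ for odd $n$.

\begin{theorem}\label{thm:fe}
For every $S$ and every type $u$, the function $E_u^*(W,s)$ is meromorphic on $\C$ and
\[
E_u^*(W,n+1-s)=E_{u'}^*(W,s).
\]
Its poles are simple and lie in $\{0,1,\dots,n+1\}\setminus\{(n+1)/2\}$. The residue at $s=n+1$ is a constant $c_n>0$ that depends only on $n$.
\end{theorem}

\begin{proof}
Put $b(s)=\prod_{j=0}^{\lfloor n/2\rfloor}\xi(2s-2j)$. By Proposition \ref{prop:pullback}, we have $E_u^*=b\,\cE_u^+$ and $E_{\bar u}^*=b\,\cE_u^-$.

For $w=(s+1)/2$ the factor in (E1) is $\xi(s+1)b(s)$, and the symmetry becomes $s\mapsto N-1-s$. Multiply \eqref{eq:even} and \eqref{eq:odd} by this factor. The kernels are rapidly decreasing, so by (E1) and (E3) both left sides continue to $\C$ and are invariant under $s\mapsto N-1-s$.

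On the right, the product $\prod_{j=-1}^{N-1}\xi(s-j)$ is invariant, since $\xi(s)=\xi(1-s)$. Also $p_N(N-1-s)=(-1)^Np_N(s)$. Hence $E_u^*+E_{\bar u}^*$ is invariant, and $E_u^*-E_{\bar u}^*$ is multiplied by $(-1)^n$. This is the functional equation.

It remains to locate the poles, and by the functional equation we may assume $\re s\ge(n+1)/2$. In this half-plane $b(s)$ is holomorphic, except for a simple pole at $s=(n+1)/2$ when $n$ is even. In that case $E_u^*$ is an even function of $s-(n+1)/2$, so it cannot have a simple pole there. The assertions now follow from (E2), (E3) and $b(n+1)>0$.
\end{proof}

By Lemma \ref{lem:types}(c), the map $u\mapsto u'$ permutes $\cT$. Let $\Pi$ be its permutation matrix. Inverting $\cZ$ gives the scattering matrix.

\begin{corollary}
For every $S$, the column vector $\mathbf E=(E_t)_{t\in\cT}$ is meromorphic on $\C$ and satisfies
\[
\mathbf E(W,n+1-s)=\frac{\Xi(s)}{\Xi(n+1-s)}\,\cZ(n+1-s)^{-1}\,\Pi\,\cZ(s)\,\mathbf E(W,s).
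\]
\end{corollary}

\begin{theorem}\label{thm:dirichlet}
Let $S$ be arbitrary, let $F,G\in S_k(\Gamma)$ and put $s_*=s-k+n+1$. For every type $u$, the function
\[
\cD_u^*(s)=(4\pi)^{-s}\Gamma(s)\,\Xi(s_*)\sum_{t\in\cT}\cZ_{u,t}(s_*)\cD_t(s)
\]
is meromorphic on $\C$ and satisfies $\cD_u^*(2k-n-1-s)=\cD_{u'}^*(s)$. Its poles are simple and lie in $\{k-n-1,\dots,k\}\setminus\{k-(n+1)/2\}$. The residue at $s=k$ is $c_n\langle F,G\rangle$. Each $\cD_t$, and in particular $\cD_{F,G}$, is meromorphic on $\C$.
\end{theorem}

\begin{proof}
For $\re s>k$, Proposition \ref{prop:integral} gives $\cD_u^*(s)=\langle FE_u^*(\cdot,s_*),G\rangle$. The function $E_u^*$ is the restriction of $b\,\cE^+$ along the embedding $\SO(V)\subset\SO(N,N)$. By (E3) it has moderate growth in $W$, locally uniformly in $s$ away from the poles. By Cauchy's formula the same holds near a pole once the pole has been cleared.

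Since $F\overline G\Delta^k$ is rapidly decreasing, the integral inherits the properties listed in Theorem \ref{thm:fe}. The last assertion follows from Lemma \ref{lem:invertible} and \eqref{eq:Dt0}.
\end{proof}

\begin{remark}
Two finer questions are not addressed here. When $H_t\ne0$, which happens only for non-maximal $L$, the type $t$ may comprise several cusps, and we do not separate them. This does not affect $E(W,s)$ or $\cD_{F,G}$. Also, we do not locate the zeros of $\det\cZ(s)$, so our statements on poles concern the completed series.
\end{remark}

\section{Maximal Lattices}\label{sec:max}

Suppose now that $L$ is maximal. Then $Q$ has no non-trivial zero on $A$, so $H_t=0$ for all types. For a prime $p$, let $r_p$ be the Witt index of $L\otimes\Q_p$. Let $\partial_p$ be the dimension of the radical
\[
\{x\in L/pL\mid Sx\equiv0,\ \tfrac12S[x]\equiv0\pmod p\}.
\]
Write $A^\alpha$ for the subgroup fixed by $\alpha\in\OO(A)$, and define
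\[
z(s)=\Big(\sum_{\alpha\in\OO(A)}[A:A^\alpha]^{-s}\Big)\prod_p\prod_{j=0}^{r_p-1}\frac{1+p^{\partial_p+j-s}}{1-p^{n-2-j-s}} .
\]
At the primes $p\nmid2D$ its Euler factors are those of
\[
\frac{\prod_{j=0}^{n-2}\zeta(s-j)}{\prod_{j=0}^{\lfloor n/2\rfloor-1}\zeta(2s-2j)}\times
\begin{cases}L(s-\frac n2+1,\chi)&\text{if $n$ is even},\\ 1&\text{if $n$ is odd},\end{cases}
\]
where $\chi$ is the character of $\Q(\sqrt{(-1)^{n/2}D})$. In particular $z(s)$ is meromorphic on $\C$.

\begin{theorem}\label{thm:maximal}
Let $L$ be maximal. Then $\Xi(s)z(s)\Etot(W,s)$ is invariant under $s\mapsto n+1-s$, and its poles are simple and lie in the set of Theorem \ref{thm:fe}. If $\Gamma_S$ has a single one-dimensional cusp and $F,G\in S_k(\Gamma_S)$, then
\[
(4\pi)^{-s}\Gamma(s)\,\Xi(s_*)z(s_*)\,\cD_{F,G}(s)
\]
is invariant under $s\mapsto2k-n-1-s$, and its poles are simple and lie in the set of Theorem \ref{thm:dirichlet}.
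\end{theorem}

We need one local count. Series of this kind were evaluated in terms of Hecke algebras by Shimura \cite{Sh99,Sh04}; we give a direct proof of the case required.

Let $\mathsf L$ be a maximal $\Z_p$-lattice of rank $n$, with invariants $r,\partial$ defined as above. We use the following standard facts \cite[\S\S82, 91]{OM}. All maximal lattices in $\mathsf L\otimes\Q_p$ are isometric. Each primitive totally isotropic sublattice $\mathsf F\subset\mathsf L$ occurs in a decomposition $\mathsf L=\mathsf F\oplus\mathsf L'\oplus\mathsf F'$, with $\mathsf F'$ isotropic and dual to $\mathsf F$, and $\mathsf L'$ orthogonal to both. The group $\OO(\mathsf L)$ is transitive on the $\mathsf F$ of a given rank. Finally, every maximal lattice $\mathsf K$ has the form
\begin{equation}\label{eq:eichler}
\mathsf K=\mathsf B\oplus\mathsf L'\oplus\mathsf B'
\end{equation}
for one such decomposition. Here $\mathsf B\supset p^{-1}\mathsf F$ is a lattice in $\mathsf F\otimes\Q_p$, and $\mathsf B'\subset p\mathsf F'$ is its dual.

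\begin{lemma}\label{lem:count}
As $\mathsf K$ runs over the maximal lattices in $\mathsf L\otimes\Q_p$, we have for large $\re s$
\[
\sum_{\mathsf K}[\mathsf L:\mathsf L\cap\mathsf K]^{-s}=\prod_{j=0}^{r-1}\frac{1+p^{\partial+j-s}}{1-p^{n-2-j-s}} .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:eichler} we have $[\mathsf L:\mathsf L\cap\mathsf K]=[\mathsf B:\mathsf F]$ and $\mathsf K=\mathsf B+\{x\in\mathsf L\mid(x,\mathsf B)\subset\Z_p\}$. Let $\overline{\mathsf L}$ be the quotient of $\mathsf L/p\mathsf L$ by its radical. By Hensel's lemma it has Witt index $r$, and each of its totally singular subspaces is the image of some $\mathsf F$. Write its dimension as $2r+e$, so that $n=2r+e+\partial$. The image of $\mathsf F$ in $\overline{\mathsf L}$ equals the image of $\mathsf L\cap p\mathsf K$, so it depends only on $\mathsf K$. Call it $T(\mathsf K)$.

Fix $d\le r$ and a decomposition $\mathsf L=\mathsf F_0\oplus\mathsf L'\oplus\mathsf F_0'$ with $\mathsf F_0$ of rank $d$. We first count the $\mathsf K$ for which $T(\mathsf K)$ pairs perfectly with the image of $\mathsf F_0'$. Let $U$ be the intersection of $\OO(\mathsf L)$ with the unipotent radical of the stabiliser of $\mathsf F_0'\otimes\Q_p$. It acts transitively on the $\mathsf F$ that pair perfectly with $\mathsf F_0'$. So the lattices in question are the $U$-translates of the lattices $\mathsf B\oplus\mathsf L'\oplus\mathsf B'$ with $\mathsf B\supset p^{-1}\mathsf F_0$. Here $\mathsf B$ is determined by $\mathsf K$, because $\mathsf B'=\mathsf K\cap(\mathsf F_0'\otimes\Q_p)$.

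The group $U$ is an extension of $\mathrm{Hom}(\mathsf F_0,\mathsf L')$ by the integral alternating forms on $\mathsf F_0$. The stabiliser of $\mathsf B\oplus\mathsf L'\oplus\mathsf B'$ is the corresponding group for $\mathsf B$, so its index is $[\mathsf B:\mathsf F_0]^{(n-2d)+(d-1)}$. These $\mathsf K$ therefore contribute
\[
\sum_{\mathsf B}[\mathsf B:\mathsf F_0]^{n-d-1-s}=p^{d(n-d-1-s)}\prod_{j=0}^{d-1}(1-p^{n-2-j-s})^{-1}.
\]

The space $\overline{\mathsf L}$ has $\binom rd_p\prod_{j=0}^{d-1}(1+p^{r+e-1-j})$ totally singular subspaces of dimension $d$, where $\binom rd_p$ is the Gaussian binomial coefficient. Of these, $p^{d(2r+e-2d)+d(d-1)/2}$ pair perfectly with a given one. By the transitivity of $\OO(\mathsf L)$, all of them contribute equally. With $y=p^{\partial-s}$ and $a=p^{r+e-1}$, the full sum is thus
\[
\sum_{d=0}^r\binom rd_p\,\prod_{j=0}^{d-1}\frac{ay+p^jy}{1-p^{r-1-j}ay}.
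\]
Multiply by $\prod_{j=0}^{r-1}(1-p^jay)$ and apply Cauchy's $q$-binomial identity
\[
\sum_{d=0}^r\binom rd_p\prod_{j=0}^{d-1}(x_2-p^jx_3)\prod_{j=0}^{r-d-1}(x_1-p^jx_2)=\prod_{j=0}^{r-1}(x_1-p^jx_3)
\]
with $(x_1,x_2,x_3)=(1,ay,-y)$. The result is $\prod_{j=0}^{r-1}(1+p^jy)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
We claim that for each $t\in\cT$
\begin{equation}\label{eq:rowsum}
\sum_u|\Aut(u)|^{-1}\cZ_{u,t}(s)=z(s),
\end{equation}
where $u$ runs over all types. The group $\Aut(u)$ acts freely on the isometries $\phi$, and we use $\phi$ to transport $u$ into $K_t\otimes\Q$. The left side then becomes the sum of $d^{-s}$ over all pairs $(K,\pi)$, where $K$ is an even lattice in $K_t\otimes\Q$ and $\pi:(A,-Q)\to K^*/K$ is an isometry. Every such $K$ is maximal. The pairs and the numbers $d$ factor over the primes, so the sum is an Euler product.

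Fix $p$ and put $\mathsf L=K_t\otimes\Z_p$. This is isometric to $L\otimes\Z_p$, because $K_t$ and $L$ have the same signature and discriminant form \cite[Corollary 1.9.4]{Ni}. Write $\mathsf K=K\otimes\Z_p$ as in \eqref{eq:eichler}. Then $\pi$ and $\pi_t$ both identify the $p$-part $A_p$ with $(\mathsf L')^*/\mathsf L'$. They differ by an element $\alpha\in\OO(A_p)$, and each $\alpha$ occurs once as $\pi$ varies. The local component of $K_\phi$ is
\[
\mathsf F\oplus\{y\in(\mathsf L')^*\mid \alpha\text{ fixes the class of }y\}\oplus\mathsf B'.
\]
Its index in $\mathsf K^*$ is $[\mathsf L:\mathsf L\cap\mathsf K]\,[A_p:A_p^\alpha]$. Summing over $\alpha$ and $\mathsf K$ and using Lemma \ref{lem:count}, we obtain \eqref{eq:rowsum}.

It follows that $\sum_u|\Aut(u)|^{-1}E_u^*=\Xi\,z\,\Etot$. Since $\Aut(u')=\Aut(u)$, the first assertion follows from Theorem \ref{thm:fe}.

If there is one cusp, then $\Gamma_S$ permutes $\cT$ transitively. For $F,G\in S_k(\Gamma_S)$, Proposition \ref{prop:integral} then shows that all the $\cD_t$ are equal. The second assertion follows by taking the same average in Theorem \ref{thm:dirichlet} and using \eqref{eq:Dt0}.
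\end{proof}

\begin{remark}
For $S=(2)$ we get $z(s)=1$, which is the case of \cite{KS}. For $S=2\cdot1_2$ we get $z(s)=\zeta_{\Q(i)}(s)/\zeta(2s)$, which is the Hermitian case of \cite{RS,Gr}. For $E_8$, the quotient of $\Xi(s)z(s)$ by the completing factor of $E(W,s)$ in \cite[Section 9]{Ps} is a constant multiple of
\[
\frac{(s-3)(s-4)(s-5)(s-6)}{s(s-1)(s-8)(s-9)}\prod_{j=2}^6\xi(s-j).
\]
This is invariant under $s\mapsto9-s$, so the two functional equations agree.
\end{remark}

\end{document}
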